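\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\zar}{\operatorname{Zar}}
\newcommand{\kr}{\operatorname{Kr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\CC}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}

\title[A Runge theorem for spaces of valuation domains]{A Runge theorem for spaces of valuation domains and the integrally closed overrings of two-dimensional Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

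\begin{document}

\begin{abstract}
Let $D$ be an \emph{arbitrary} two-dimensional Noetherian domain. For every collection $Y$ of valuation overrings of $D$ we determine all the valuation overrings of $\bigcap Y$, and in this way we classify the integrally closed overrings of $D$. When $D$ is excellent or regular, the answer is purely topological and has the form of Runge's theorem: one takes the closure of $Y$ in the inverse topology, and adds the connected components of its complement which contain no prime divisor of the first kind. We deduce a necessary and sufficient condition for $\bigcap Y$ to be a Pr\"ufer domain. We also prove that every integrally closed overring of $D$ has a largest Kronecker function ring, that it is vacant if and only if it has no two-dimensional Noetherian overring, and that it is coherent if and only if it is a Pr\"ufer $v$-multiplication domain.
\end{abstract}

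\maketitle

\section{Introduction}

By a theorem of Krull, integrally closed domains are intersections of valuation domains. To turn this into a description of such rings, one has to know which collections of valuation domains have the same intersection, and how the properties of the intersection can be read from the collection. These questions arise in the theory of Kronecker function rings \cite{Gi}, in the construction of Pr\"ufer domains \cite{O4}, and in Zariski's approach to Hilbert's fourteenth problem \cite{Za}.

Let $D$ be a domain with quotient field $K$, and let $\zar(K|D)$ be the space of its valuation overrings. Finocchiaro, Fontana and Loper \cite{FFL} proved that two subsets of $\zar(K|D)$ define the same Kronecker function ring exactly when they have the same closure in the inverse topology. For the equality of their intersections this condition is sufficient, but not necessary. What is missing is a description of $\zar(K|\bigcap Y)$ in terms of $Y$.

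If $D$ is Noetherian of dimension one, the Krull--Akizuki theorem settles the matter. In dimension two, and already for $\mathbb Z[X]$, the classification of the integrally closed overrings is a long-standing problem, surveyed in \cite{O3}. Heinzer \cite{He} proved that the Krull overrings are Noetherian. Loper and Tartarone \cite{LT} studied the integrally closed rings between $\mathbb Z[X]$ and $\mathbb Q[X]$, and Chang and Peruginelli \cite{CP} recently described the Noetherian ones. Olberding \cite{O1,O2} treated the overrings represented by Noetherian spaces of valuation domains, and proved that strongly irredundant representations are unique when they are Noetherian or consist of valuation domains of rank two. Heinzer, Loper, Olberding and Toeniskoetter related local intersections to closed connected sets \cite{HLOT1}, and studied rings whose valuation overrings are arranged along a real interval \cite{HLOT2}. The goal of this paper is to classify \emph{all} the integrally closed overrings of \emph{any} two-dimensional Noetherian domain.

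In Section 2 we fix the notation and describe small neighborhoods of the points of $\zar(K|D)$. Section 3 contains the main result. Recall that the prime divisors of the first kind are the localizations of the integral closure of $D$ at its height one primes. Give $\zar(K|D)$ the inverse topology, and call a connected component of the complement of the closure of $Y$ a \emph{hole} of $Y$ if it contains no prime divisor of the first kind. If $D$ is excellent or regular, Theorem \ref{runge} states that
\[
\zar\Big(K\,\Big|\bigcap Y\Big)=(\text{the closure of }Y)\ \cup\ (\text{the holes of }Y).
\]
Thus \emph{the integrally closed overrings of $D$ correspond bijectively to the nonempty closed sets without holes}. This is the counterpart of Runge's description of the polynomial hull of a compact plane set, with the prime divisors of the first kind in the role of the point at infinity. For a general Noetherian $D$, connectedness has to be measured along analytic branches (Theorem \ref{main}).

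Section 4 is devoted to applications, for which no excellence is needed. Theorem \ref{prufer} says when $\bigcap Y$ is a Pr\"ufer domain; a criterion of a different nature, valid in all dimensions and stated in terms of morphisms to the projective line, is due to Olberding \cite{O4}. Theorem \ref{shilov} shows that every integrally closed overring has a smallest closed representation, analogous to the Shilov boundary. This removes both restrictions from the uniqueness theorem of \cite{O1}. We then determine the vacant overrings, extend Heinzer's theorem by showing that the P$v$MD overrings are coherent, and compute complete integral closures. Finally, we show that Theorem \ref{shilov} fails for every Noetherian domain of dimension at least three.

When $D$ is finitely generated over a field and $Y$ is Zariski open and quasi-compact, the main result is close to the theorems of Zariski \cite{Za} and Goodman \cite{Go} on open subsets of surfaces. We do not use these. Our argument with completions adapts the proof of Zariski's Main Theorem in \cite[(37.4)]{Na}; see also \cite{HHS}.

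\section{Preliminaries, Prime Divisors and Spots}

Let $D$ be a domain with quotient field $K$. An \emph{overring} is a ring between $D$ and $K$. We set $Z:=\zar(K|D)$, and $Z(A):=\zar(K|A)$ for each overring $A$. The maximal ideal of $V\in Z$ is denoted by $M_V$. For $V\in Z$, $Y\subseteq Z$ and $f\in K$, set
\begin{gather*}
V^\downarrow:=\{W\in Z\mid W\subseteq V\},\qquad
Y^\uparrow:=\{W\in Z\mid W\supseteq V\text{ for some }V\in Y\},\\
\Pol(f):=\{W\in Z\mid f\notin W\}.
\end{gather*}
If $R$ is a local overring, $T(R)$ is the set of members of $Z$ that dominate $R$. When $R$ is integrally closed, $R=\bigcap T(R)$. A \emph{representation} of an overring $A$ is a nonempty set $Y\subseteq Z$ with $\bigcap Y=A$.

With the Zariski topology, $Z$ is a spectral space \cite[Corollary 3.6]{FFL}. Hence $Z^\cons$, the set $Z$ with the constructible topology, is compact and Hausdorff. Let $\CC$ be the collection of the complements of the nonempty quasi-compact Zariski open sets. The members of $\CC$, together with $Z$, form a basis of open sets for the inverse topology.

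\emph{Unless another topology is named, all topological terms and the symbol $\Cl$ refer to the inverse topology.}

We have $\Cl(Y)=\Cl^\cons(Y)^\uparrow$ \cite[Remark 2.2]{FFL}. So a set is open if and only if it is open in $Z^\cons$ and contains $V^\downarrow$ whenever it contains $V$, and $\CC$ consists of the constructible open sets other than $Z$. A closed subset of $Z^\cons$ is connected if and only if it is Zariski connected. The complement of a nonempty closed set is a directed union of members of $\CC$. Since $\Pol(f)\in\CC$ for all $f$, each $Z(A)$ is closed, and $\bigcap Y=\bigcap\Cl(Y)$.

The \emph{essential valuation domains} of a Krull domain are its localizations at height one primes; a field counts as a Krull domain. We use the following known facts.
\begin{enumerate}
\item[(a)] The integral closure of a Noetherian domain $B_0$ is a Krull domain. Finitely many of its primes lie over each prime of $B_0$, and the residue field extensions are finite \cite[(33.10)]{Na}.
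\item[(b)] A Krull overring of a Noetherian domain of dimension at most two is Noetherian \cite{He}.
\item[(c)] The essential valuation domains of a Krull domain belong to every locally finite family of DVRs that represents it \cite[Theorem 12.3]{Ma}. Together with $K$, they form a closed set \cite[Lemma 4.3]{FFL}.
\item[(d)] If $D$ is Noetherian, $Q$ is a prime of an overring $B$, and $P=Q\cap D$, then
$\hgt Q+\operatorname{tr.deg}_{\kappa(P)}\kappa(Q)\le\hgt P$.
Equality holds if $D$ is Cohen--Macaulay and $B$ is finitely generated over $D$ \cite[Theorems 15.5, 15.6 and 17.9]{Ma}.
\end{enumerate}

From now on, \emph{$D$ is a two-dimensional Noetherian domain}. By (a) and (b) we may replace $D$ by its integral closure, which does not change $Z$. So we assume that \emph{$D$ is integrally closed}, and hence Cohen--Macaulay. By (b) and (d), every Krull overring is Noetherian of dimension at most two.

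A \emph{prime divisor of the first kind} is an essential valuation domain of $D$. A \emph{prime divisor of the second kind} is a member of $Z$ whose center $\m$ on $D$ has height two and whose residue field is transcendental over $D/\m$. An \emph{affine overring} is the integral closure of a finitely generated overring. A \emph{germ} is a two-dimensional, integrally closed, Noetherian local overring. A \emph{spot} is a germ which is a localization of an affine overring.

\begin{lem}\label{divisors}
The prime divisors are exactly the essential valuation domains of the affine overrings. If $B$ is affine and $B_P$ is a prime divisor of the second kind with center $\m$, then $B/P$ is a one-dimensional finitely generated $D/\m$-algebra.
\end{lem}

\begin{proof}
Let $B$ be the integral closure of a finitely generated overring $B_0$, and let $P$ be a height one prime of $B$. By (a), after adjoining one element of $B$ to $B_0$, we may assume that $P$ is the only prime over $P_0:=P\cap B_0$. Then $\hgt P_0=1$. If $P\cap D$ has height one, $B_P$ is of the first kind. Otherwise, the equality in (d) shows that $\kappa(P_0)$ has transcendence degree one over $D/\m$, where $\m=P\cap D$, and so $B_P$ is of the second kind. In this case $B/P$ is finite over $B_0/P_0$, by (a) and the finiteness of integral closure for finitely generated domains over a field.

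Conversely, let $E$ be of the second kind, and let $t\in E$ have transcendental residue. By (d), the center of $E$ on the integral closure of $D[t]$ has height one. So $E$ is essential for this ring.
\end{proof}

The same proof applies with any Krull overring in place of $D$.

\begin{lem}\label{germs}
Let $(R,\m_R)$ be a germ and let $\m:=\m_R\cap D$.
\begin{enumerate}
\item[\rm(1)] The prime $\m$ has height two, $R/\m_R$ is finite over $D/\m$, and $T(R)$ contains a prime divisor of the second kind.
\item[\rm(2)] If $V\in T(R)$, then $V^\downarrow\subseteq T(R)$.
\item[\rm(3)] If $R$ is a spot, then $T(R)$ is a connected member of $\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (d), $\hgt\m=2$ and $R/\m_R$ is algebraic over $D/\m$. If $a,b$ is a regular sequence in $R$, then $R[a/b]/\m_RR[a/b]$ is a polynomial ring over $R/\m_R$. A valuation overring of $R[a/b]$ centered on $\m_RR[a/b]$ is therefore a prime divisor of the second kind. Its residue field contains $R/\m_R$ and is finitely generated over $D/\m$, by Lemma \ref{divisors}. So $R/\m_R$ is finite over $D/\m$.

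(2) If $W\in V^\downarrow$, then $W/M_V$ is a valuation domain of $V/M_V$ containing $D/\m$. Hence it contains $R/\m_R$. So $R\subseteq W$, and $\m_R\subseteq M_V\subseteq M_W$.

(3) Write $R=B_\n$ with $B$ affine. As $\n$ is a finitely generated maximal ideal, $T(R)=\{V\in Z(B)\mid\n\subseteq M_V\}$ is constructible. By (2), it belongs to $\CC$. In the Zariski topology, $T(R)$ is the inverse limit of the closed fibers of the projective models of $K$ over $R$, with surjective projections \cite[Chapter VI, \S17]{ZS}. A partition of $T(R)$ into two Zariski open sets comes from one of these fibers, and they are connected by Zariski's connectedness theorem. (See \cite{HLOT1} for a more general statement.)
\end{proof}

Let $B$ be an affine overring, $g$ a prime element of $B$, and $E:=B_{gB}$. We call the constructible set
\[
N(B,g):=\{V\in Z(B)\mid g\in M_V\}
\]
a \emph{strip along} $E$. It is the union of $\{E\}$ and of the sets $T(B_\n)$, where $\n$ runs over the height two primes of $B$ containing $g$.

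\begin{lem}\label{nbhd}
Let $V\in Z$, $V\neq K$, and let $O$ be an open neighborhood of $V$ in $Z^\cons$. If $V$ is a prime divisor, then $O$ contains a strip along $V$. Otherwise, there is a spot $S$ with $V\in T(S)\subseteq O$.
\end{lem}

\begin{proof}
For each affine $B\subseteq V$, set $N_B:=\{W\in Z(B)\mid M_V\cap B\subseteq M_W\}$. These sets are constructible, they decrease as $B$ grows, and their intersection is $\{V\}$. By compactness, $N_B\subseteq O$ for all sufficiently large $B$. If $V$ is not a prime divisor, then $\n:=M_V\cap B$ has height two by Lemma \ref{divisors}, and $N_B=T(B_\n)$. If $V$ is a prime divisor, enlarge $B$ so that $V$ is essential for $B$, and then invert an element outside $M_V$ so that $M_V\cap B$ becomes principal. Then $N_B$ is a strip.
\end{proof}

We say that a Krull overring \emph{avoids} a subset of $Z$ if none of its essential valuation domains belongs to that subset.

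\begin{lem}\label{krull}
Let $B$ be a Krull overring and $C\in\CC$. Then $B^C:=\bigcap(Z(B)\setminus C)$ is a Krull overring of $B$ which avoids $C$.
\end{lem}

\begin{proof}
We have $Z(B)\setminus C=Z(B_1)\cup\dots\cup Z(B_n)$, where each $B_i$ is the integral closure of a finitely generated overring of $B$. By (a) and (b), the $B_i$ are Krull domains. Their essential valuation domains form a locally finite family of DVRs, disjoint from $C$, with intersection $B^C$. Now apply (c).
\end{proof}

\section{The Zariski--Riemann surface of an intersection of valuation domains}

Let $R$ be a germ and $\q$ a minimal prime of the completion $\widehat R$. Then $\q\cap R=(0)$, so $K$ embeds in the quotient field of $\widehat R/\q$. Also $\dim\widehat R/\q=2$, since $\widehat R$ is Cohen--Macaulay. Let $T(R,\q)$ be the set of the rings $W_1\cap K$, where $W_1$ is a valuation overring of $\widehat R/\q$ dominating $\widehat R/\q$. We call these finitely many subsets of $T(R)$ the \emph{sheets} of $R$.

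\begin{lem}\label{sheets}
Let $(R,\m_R)$ be a germ.
\begin{enumerate}
\item[\rm(1)] $T(R)$ is the union of the sheets of $R$.
\item[\rm(2)] If $0\neq g\in\m_R$, then each sheet meets $(R_P)^\downarrow$ for some height one prime $P$ of $R$ containing $g$.
\item[\rm(3)] Suppose that $R$ is a spot, and that $W\in T(R)\cap E^\downarrow$ for a prime divisor $E$ of the second kind. Then $W\in T(R,\q)$ for only one $\q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V\in T(R)$, let $\mathfrak M$ be the kernel of the natural map $V\otimes_R\widehat R\to V/M_V$, and let $\mathfrak P\subseteq\mathfrak M$ be a minimal prime. By flatness, $\mathfrak P\cap V=(0)$. So $\mathfrak P$ corresponds to a minimal prime of $K\otimes_R\widehat R$, and hence to a minimal prime $\q$ of $\widehat R$ with the same residue field. A valuation overring dominating $(V\otimes_R\widehat R)_{\mathfrak M}/\mathfrak P$ dominates both $V$ and $\widehat R/\q$. Thus $V\in T(R,\q)$.

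(2) Let $\p$ be a minimal prime of $\q+g\widehat R$. It is not maximal, so $P:=\p\cap R$ has height one. Choose a valuation overring $W_1$ dominating $\widehat R/\q$ and having a prime over $\p/\q$. Then a localization of $W_1\cap K$ dominates the DVR $R_P$, and so equals it.

(3) Let $W=W_1\cap K$, with $W_1$ dominating $\widehat R/\q$. Let $\p\supseteq\q$ be the inverse image in $\widehat R$ of the prime ideal $P_1:=\bigcap_n\m_R^nW_1$. It is not maximal. Given $c\in\widehat R$, choose $c_n\in R$ with $c-c_n\in\m_R^n\widehat R$. Then $c\in\p$ if and only if $c_n\in\m_R^nW$ for all $n$. Hence $\p$ depends only on $W$, and it is enough to show that $\p$ contains only one minimal prime. We may assume that $\p$ is not minimal, so that $\hgt\p=\dim\widehat R/\p=1$. Set $P:=\p\cap R$.

Suppose that $P=(0)$. Then $K$ embeds in the quotient field of $\widehat R/\p$, and $W$ is the restriction to $K$ of the valuation domain $W_1/P_1$, which dominates $\widehat R/\p$. By the Krull--Akizuki theorem, $W$ is a DVR with residue field algebraic over $R/\m_R$. Then $W=E$, which is impossible because $E$ is of the second kind.

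So $P$ has height one. The localization of $W$ at $P_1\cap W$ is $R_P$. Since $W$ has only one overring of rank one, $R_P=E$. By Lemma \ref{divisors}, $R/P$ is essentially of finite type over a field, and so its completion $\widehat R/P\widehat R$ is reduced. As $\p$ is minimal over $P\widehat R$, the maximal ideal of $\widehat R_\p$ is $P\widehat R_\p$, which is principal. Thus $\widehat R_\p$ is a DVR, and it has only one minimal prime.
\end{proof}

The next proposition is the key step. It says that, away from the essential valuation domains of a Krull overring $B$, the property of containing $B$ propagates along sheets.

\begin{prop}\label{key}
Let $B$ be a Krull overring and let $S$ be a spot.
\begin{enumerate}
\item[\rm(1)] If a prime divisor $E\in Z(B)$ is not essential for $B$, then $E$ is of the second kind and $E^\downarrow\subseteq Z(B)$.
\item[\rm(2)] If $B$ avoids $T(S)$ and $V\in T(S)\cap Z(B)$, then there is a germ $R$ such that $V\in T(R)\subseteq Z(B)$ and $T(R)$ is a union of sheets of $S$.
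\item[\rm(3)] If $B$ avoids $T(S)$ and $E$ is as in {\rm(1)}, then each sheet of $S$ that meets $E^\downarrow$ is contained in $Z(B)$.
\item[\rm(4)] If $B$ avoids a strip $N$, then $N\subseteq Z(B)$ or $N\cap Z(B)=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The localization of $B$ at the center of $E$ is a germ. Apply Lemma \ref{germs}.

(2) Let $S$ be a localization of the integral closure of $D[F]$, with $F$ finite. Let $B_1$ be the integral closure of $B[F]$, and let $R$ be the localization of $B_1$ at the center of $V$. Then $R$ is Noetherian and integrally closed, it contains $B$, and it dominates $S$.

We claim that no height one prime of $R$ contains $\m_S$. Otherwise, some essential valuation domain $E$ of $B_1$ lies in $T(S)$. By hypothesis, $E$ is not essential for $B$. By Lemma \ref{divisors}, applied over $B$, the field $E/M_E$ is transcendental over the image of $B$. On the other hand, $E/M_E$ is algebraic over the image of $B[F]$, and the residues of the elements of $F$ lie in $S/\m_S$, which is algebraic over the image of $D$. This contradiction proves the claim.

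Thus $R$ is a germ and $\m_SR$ is $\m_R$-primary. By Lemma \ref{germs}(1), $R/\m_SR$ has finite dimension over $S/\m_S$. Hence $\widehat R$ is a finite $\widehat S$-module \cite[Theorem 8.4]{Ma}. Let $\mathfrak Q$ be a minimal prime of $\widehat R$, and let $\q$ be its inverse image in $\widehat S$. Then $\widehat S/\q\subseteq\widehat R/\mathfrak Q$ is a finite extension of two-dimensional local domains, and in particular $\q$ is minimal. The valuation overrings dominating $\widehat S/\q$ are exactly the restrictions of those dominating $\widehat R/\mathfrak Q$. Therefore $T(R,\mathfrak Q)=T(S,\q)$, and Lemma \ref{sheets}(1) completes the proof.

(3) Let $W$ belong to the given sheet and to $E^\downarrow$. By (1) and (2), $W$ lies in a sheet of $S$ contained in $Z(B)$. By Lemma \ref{sheets}(3), this is the given sheet.

(4) Let $N=N(B',g)$ be a strip along $E$. By Lemma \ref{sheets}, $N\setminus\{E\}$ is the union of the sheets of the spots $B'_\n$ with $g\in\n$, and each of these sheets meets $E^\downarrow$. If $N\setminus\{E\}$ meets $Z(B)$, then one of the sheets lies in $Z(B)$ by (2), and hence $E\in Z(B)$. If $E\in Z(B)$, then all of them lie in $Z(B)$ by (3).
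\end{proof}

We now pass from Krull domains to arbitrary intersections.

\begin{prop}\label{stable}
Let $Y$ be a nonempty closed subset of $Z$, let $A:=\bigcap Y$, and let $C\in\CC$ be disjoint from $Y$. Every Krull overring $B_0\subseteq A$ is contained in a Krull overring $B\subseteq A$ such that
\begin{enumerate}
\item[\rm(1)] $C\cap Z(B)=C\cap Z(A)$;
\item[\rm(2)] every Krull domain $B'$ with $B\subseteq B'\subseteq A$ avoids $C$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{nbhd} and compactness, $C$ is a finite union of strips and of sets $T(S)$ with $S$ a spot. A spot has finitely many sheets. So, by Proposition \ref{key}(2) and (4), the set $C\cap Z(B)$ takes only finitely many values as $B$ runs over the Krull overrings avoiding $C$.

If $B'\subseteq A$ is a Krull overring, then $Y\subseteq Z(B')\setminus C$, and so $B'\subseteq(B')^C\subseteq A$. In particular, by Lemma \ref{krull}, there are Krull domains between $B_0$ and $A$ which avoid $C$. Choose one of them, $B$, with $C\cap Z(B)$ minimal.

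Let $a\in A$, and let $B'$ be the integral closure of $B[a]$. By minimality, $C\cap Z((B')^C)=C\cap Z(B)$. So $a$ belongs to every member of $C\cap Z(B)$, which proves (1).

Now let $B'$ be as in (2), and suppose that $E\in C$ is essential for $B'$. By (1), $A\subseteq E$. Hence $B'\subseteq(B')^C\subseteq E$, and so $E$ is essential for $(B')^C$. This contradicts Lemma \ref{krull}.
\end{proof}

Let $Y$ be a nonempty subset of $Z$ and set $\Omega:=Z\setminus\Cl(Y)$. Two prime divisors $E,E'\in\Omega$ are \emph{adjacent in $\Omega$} if there is a spot $S$, with $T(S)\subseteq\Omega$, one of whose sheets meets both $E^\downarrow$ and $(E')^\downarrow$. They are \emph{linked in $\Omega$} if they are equivalent under the equivalence relation generated by adjacency. Set
\[
H(Y):=\{\text{prime divisors in $\Omega$ not linked in $\Omega$ to one of the first kind}\}.
\]

\begin{thm}\label{main}
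Let $D$ be any two-dimensional Noetherian domain, let $Y$ be a nonempty subset of $Z$, and let $A:=\bigcap Y$.
\begin{enumerate}
\item[\rm(1)] $H(Y)$ is the set of prime divisors in $Z(A)\setminus\Cl(Y)$. Moreover, $E^\downarrow\subseteq Z(A)$ for each $E\in H(Y)$.
\item[\rm(2)] $Z(A)=\Cl\big(Y\cup H(Y)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $Y$ is closed. Set $\Omega:=Z\setminus Y$.

(1) Let $E\in\Omega\cap Z(A)$ be a prime divisor. Choose $C\in\CC$ with $E\in C\subseteq\Omega$, and let $B$ be given by Proposition \ref{stable}. By Proposition \ref{key}(1), $E$ is of the second kind and $E^\downarrow\subseteq C\cap Z(B)\subseteq Z(A)$. Suppose that $E'$ is adjacent to $E$ through a sheet of a spot $S$. We may choose $C$ to contain $T(S)$. By Proposition \ref{key}(3), the sheet then lies in $C\cap Z(B)\subseteq Z(A)$. Since it meets $(E')^\downarrow$, we get $E'\in Z(A)$. By induction, every prime divisor linked to $E$ lies in $\Omega\cap Z(A)$, and so is of the second kind. Thus $E\in H(Y)$.

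Conversely, let $E$ be a prime divisor not in $Z(A)$, and choose $f\in A\setminus E$. Then $E\in\Pol(f)\subseteq\Omega$. Set $g:=1/f$, and let $B$ be the integral closure of $D[g]$. If $P$ is a height one prime of $B$ containing $g$, then $B/P$ is integral over the image of $D$. So the prime divisor $B_P$ is of the first kind, and it lies in $\Pol(f)$. The center $\n$ of $E$ on $B$ contains $g$. If $\hgt\n=1$, then $E$ is itself of the first kind. Otherwise $S:=B_\n$ is a spot, and $E\in T(S)\subseteq\Pol(f)$. By Lemma \ref{sheets}(1) and (2), $E$ is adjacent in $\Omega$ to one of the $B_P$ above. In both cases $E\notin H(Y)$.

(2) Since $Z(A)$ is closed, the inclusion $\supseteq$ follows from (1). Let $V\in Z(A)\cap\Omega$. If $V$ is a prime divisor, then $V\in H(Y)$. If not, let $O\subseteq\Omega$ be an open neighborhood of $V$, and choose a spot $S$ with $V\in T(S)\subseteq O$. By Proposition \ref{stable}, with $C=T(S)$, and Proposition \ref{key}(2), there is a germ $R$ with $T(R)\subseteq T(S)\cap Z(A)$. By Lemma \ref{germs}(1), $T(R)$ contains a prime divisor, and by (1) this belongs to $H(Y)\cap O$. Hence $V\in\Cl(H(Y))$.
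\end{proof}

An integrally closed overring $A$ equals $\bigcap Z(A)$, so we obtain the classification.

\begin{cor}\label{classification}
The maps $A\mapsto Z(A)$ and $Y\mapsto\bigcap Y$ are inverse bijections between the integrally closed overrings of $D$ and the nonempty closed sets $Y\subseteq Z$ such that every prime divisor in $Z\setminus Y$ is linked in $Z\setminus Y$ to one of the first kind.
\end{cor}

In the usual situations, completions can be eliminated from the statement. Consider the following condition on $D$:
\begin{equation}\tag{$\ast$}\label{star}
\text{the completion of every spot has only one minimal prime.}
\end{equation}
It holds if $D$ is excellent, since spots are then excellent and normal, hence analytically normal. It also holds if $D$ is regular. Indeed, spots are then essentially of finite type over $D$ by \cite{Re}, and analytically normal by \cite[(1.2) and (16.2)]{Li}. It does not hold for all $D$ \cite[Appendix, Example 7]{Na}.

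Recall that a \emph{hole} of $Y$ is a connected component of $Z\setminus\Cl(Y)$ containing no prime divisor of the first kind.

\begin{thm}\label{runge}
Assume \eqref{star}; for instance, let $D$ be excellent or regular. For every nonempty $Y\subseteq Z$, the holes of $Y$ are open, and $Z(\bigcap Y)$ is the union of $\Cl(Y)$ and of the holes of $Y$. In particular, the integrally closed overrings of $D$ correspond bijectively to the nonempty closed subsets of $Z$ without holes.
\end{thm}

\begin{proof}
Set $A:=\bigcap Y$ and $\Omega:=Z\setminus\Cl(Y)$. The only sheet of a spot $S$ is now $T(S)$. By Propositions \ref{stable} and \ref{key}(2), if $T(S)\subseteq\Omega$ meets $Z(A)$, then $T(S)\subseteq Z(A)$.

We claim that each $V\in\Omega$ has a connected open neighborhood $G\subseteq\Omega$ which contains a prime divisor, and which lies in $Z(A)$ if $V$ does. If $V$ is not a prime divisor, take $G:=T(S)$ as in Lemma \ref{nbhd}. If $V$ is a prime divisor, choose a strip $N\subseteq\Omega$ along $V$. Each $W\in V^\downarrow\setminus\{V\}$ has rank two, so there is a spot $S_W$ with $W\in T(S_W)\subseteq\Omega$. Let $G$ be the union of $N$ and of the sets $T(S_W)$. It is open in $Z^\cons$. It is also the union of $V^\downarrow$ and of a family of sets $T(S)\subseteq\Omega$, each of which meets $V^\downarrow$. Hence $G$ is open, by Lemma \ref{germs}(2). The set $V^\downarrow$ is connected, because it lies in every open set containing $V$. So $G$ is connected, by Lemma \ref{germs}(3). If $V\in Z(A)$, then $V^\downarrow\subseteq Z(A)$ by Theorem \ref{main}(1), and so $G\subseteq Z(A)$. This proves the claim.

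It follows that the components of $\Omega$ are open, and that $\Omega\cap Z(A)$ is open and closed in $\Omega$. So $\Omega\cap Z(A)$ is a union of components, and these are holes by Theorem \ref{main}(1). Any other component contains a prime divisor outside $Z(A)$, which is linked in $\Omega$ to one of the first kind. If $E$ and $E'$ are adjacent through $S$, then $E^\downarrow\cup T(S)\cup(E')^\downarrow$ is a connected subset of $\Omega$. So such a component is not a hole.
\end{proof}

\begin{oss}
Theorem \ref{runge} covers every integrally closed domain whose quotient field is a finite extension of $\mathbb Q(X)$. It also covers every integrally closed domain containing a field $k$ whose quotient field is a finite extension of $k(X_1,X_2)$. Indeed, such a ring is an overring of a two-dimensional domain finitely generated over $\mathbb Z$ or over $k$.
\end{oss}

\section{Some Applications}

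We keep the notation of the previous sections. Condition \eqref{star} is assumed only where it is mentioned. We begin with Pr\"ufer intersections. Recall that $\Cl^\cons(Y)$ is the set of ultrafilter limit points of $Y$ \cite[Proposition 2.3]{FFL}.

\begin{thm}\label{prufer}
Let $Y$ be a nonempty subset of $Z$. Then $\bigcap Y$ is a Pr\"ufer domain if and only if both of the following conditions hold.
\begin{enumerate}
\item[\rm(1)] $H(Y)=\emptyset$. Under \eqref{star}, this means that $Y$ has no holes.
\item[\rm(2)] Every prime divisor of the second kind properly contains a member of $Z$ which is not an ultrafilter limit point of $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $A:=\bigcap Y$. Let $E\in Z(A)$ be of the second kind, with center $\m$ on $D$. The members of $E^\downarrow$ correspond to the valuation domains of $E/M_E$ containing $D/\m$. Hence
\begin{equation}\label{algebraic}
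E^\downarrow\subseteq Z(A)\iff\text{the image of $A$ in $E/M_E$ is algebraic over $D/\m$}.
\end{equation}
If $A$ is Pr\"ufer, then $E$ is a localization of $A$, and so $E^\downarrow\not\subseteq Z(A)$. If $A$ is not Pr\"ufer, choose a prime $P$ and $u\in K$ with $u,u^{-1}\notin A_P$. By Seidenberg's lemma \cite[\S19]{Gi}, there is $E\in T(A_P)$ containing $u$, in which the residue of $u$ is transcendental over $\kappa(P)$. By (d), $E$ is of the second kind and $\kappa(P)$ is algebraic over $D/\m$. So $E^\downarrow\subseteq Z(A)$.

Thus $A$ is Pr\"ufer if and only if $Z(A)$ contains $E^\downarrow$ for no $E$ of the second kind. By Theorem \ref{main}, this forces $H(Y)=\emptyset$, and in that case $Z(A)=\Cl^\cons(Y)^\uparrow$. The set $E^\downarrow\setminus\{E\}$ is nonempty and consists of minimal members of $Z$. So $E^\downarrow\subseteq\Cl^\cons(Y)^\uparrow$ if and only if $E^\downarrow\setminus\{E\}\subseteq\Cl^\cons(Y)$.
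\end{proof}

The primes and the localizations $A_P=\bigcap T(A_P)$ can also be read from the position of $Z(A)$ in $Z$. The description in (2) below is a form of the connectedness theorem of \cite{HLOT1}.

\begin{prop}\label{spec}
Let $A$ be an integrally closed overring. Then $P\mapsto T(A_P)$ is a bijection from the nonzero primes of $A$ onto the collection of the following sets:
\begin{enumerate}
\item[\rm(1)] the sets $\{E\}$, where $E\in Z(A)$ is a prime divisor which is of the first kind or satisfies $E^\downarrow\not\subseteq Z(A)$;
\item[\rm(2)] the maximal members among the nonempty, connected, Zariski closed subsets of $Z$ which lie in $Z(A)$ and contain no prime divisor of the first kind.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{algebraic} and the proof of Lemma \ref{divisors}, the prime divisors in (1) are the members of $Z(A)$ which are essential for some affine $B\subseteq A$. So they are the rings $A_P$ such that $\hgt(P\cap B)=1$ for some affine $B\subseteq A$.

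Any other nonzero prime $P$ is maximal, and $A_P$ is the directed union of the spots $S=B_{P\cap B}$. Hence $T(A_P)=\bigcap_ST(S)$ is Zariski closed and contains no prime divisor of the first kind. It is connected: if it were the union of two disjoint nonempty Zariski closed sets, by compactness these would lie in disjoint members of $\CC$ whose union contains some $T(S)$, against Lemma \ref{germs}(3).

Finally, let $F$ be a set with the properties listed in (2). It contains neither $K$ nor a prime divisor as in (1). So its image in $\Spec(A)$ consists of maximal ideals of the kind just considered. This image is Zariski connected and closed in the constructible topology. A zero-dimensional spectral space is totally disconnected, so the image is one point $P$, and $F\subseteq T(A_P)$.
\end{proof}

We turn to representations. The Kronecker function rings of an integrally closed overring $A$ are the rings $\kr(Y):=\bigcap\{V(X)\mid V\in Y\}$, where $Y$ is a representation of $A$ and $V(X)$ is the trivial extension of $V$ to $K(X)$. By \cite[Theorems 4.6 and 4.9]{FFL}, $Y\mapsto\kr(Y)$ is an order anti-isomorphism from the closed representations of $A$ onto its Kronecker function rings. Let $\Gamma(A)$ be the intersection of all the closed representations of $A$.

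\begin{thm}\label{shilov}
Let $A$ be an integrally closed overring of a two-dimensional Noetherian domain.
\begin{enumerate}
\item[\rm(1)] A set $Y\subseteq Z(A)$ is a representation of $A$ if and only if $\Gamma(A)\subseteq\Cl(Y)$.
\item[\rm(2)] The Kronecker function rings of $A$ correspond to the closed sets between $\Gamma(A)$ and $Z(A)$. In particular, $\kr(\Gamma(A))$ contains all of them.
\item[\rm(3)] Under \eqref{star}, $\Gamma(A)$ consists of $K$, the prime divisors of the first kind containing $A$, and the points of the boundary of $Z(A)$ in $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2), it is enough to show that $\Gamma(A)$ represents $A$. Let $f\in\bigcap\Gamma(A)$. By compactness, $\Pol(f)\subseteq C_1\cup\dots\cup C_n$, where each $C_i\in\CC$ is disjoint from some closed representation of $A$. Applying Proposition \ref{stable} $n$ times, we get Krull overrings $B_1\subseteq\dots\subseteq B_n\subseteq A$ such that every Krull domain between $B_i$ and $A$ avoids $C_i$. Then $B_n$ avoids $\Pol(f)$, and so $f\in B_n\subseteq A$.

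(3) Let $I$ be the complement in $Z(A)$ of the set described. By (c), $I$ is the largest open subset of $Z$ which lies in $Z(A)$ and contains no prime divisor of the first kind. By Theorem \ref{runge}, $Z(A)\setminus\Gamma(A)$ is the union of the holes of $\Gamma(A)$, so it lies in $I$. Conversely, the complement of the closed set $Y:=Z(A)\setminus I$ is the disjoint union of the open sets $I$ and $Z\setminus Z(A)$. Hence $I$ is a union of holes of $Y$. By Theorem \ref{runge}, $Y$ represents $A$, and so $\Gamma(A)\subseteq Y$.
\end{proof}

Let $R$ be an integrally closed overring, possibly $K$, and let $\Sigma\subseteq Z$. The expression $A=R\cap\bigcap\Sigma$ is \emph{strongly irredundant} if no member of $\Sigma$ can be omitted or replaced by a proper overring. The following result was proved in \cite{O1} for sets that are Noetherian spaces or consist of valuation domains of rank two. The connection between irredundance and isolated points comes from \cite{O5}.

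\begin{cor}\label{unique}
If $A=R\cap\bigcap\Sigma$ is strongly irredundant, then $\Sigma$ is the set of the isolated points of $\Gamma(A)$ which do not contain $R$. In particular, $\Sigma$ is determined by $A$ and $R$.
\end{cor}

\begin{proof}
The set $Y:=Z(R)\cup\Sigma$ represents $A$. Let $V\in\Sigma$, and let $V^+$ be its smallest proper overring. By hypothesis, there is $f\in R\cap V^+$ with $\Pol(f)\cap Y=\{V\}$. In particular, $R\not\subseteq V$. As $\Pol(f)$ is open,
\[
\Pol(f)\cap\Gamma(A)\subseteq\Pol(f)\cap\Cl(Y)\subseteq\Pol(f)\cap\{V\}^\uparrow=\{V\}.
\]
The set on the left is nonempty, since $f\notin A$. So $V$ is an isolated point of $\Gamma(A)$.

Conversely, let $V\notin Z(R)$ be an isolated point of $\Gamma(A)$. Since $\Gamma(A)\subseteq Z(R)\cup\Cl(\Sigma)$, we have $V\in\Cl(\Sigma)$. Since $\Sigma\subseteq\Gamma(A)$, it follows that $V\in\Sigma$.
\end{proof}

An integrally closed domain $A$ is \emph{vacant} if it has only one Kronecker function ring \cite{Fa}, that is, if $Z(A)$ is its only closed representation.

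\begin{thm}\label{vacant}
For an integrally closed overring $A$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is not vacant.
\item[\rm(ii)] $A$ is contained in a regular spot.
\item[\rm(iii)] $A$ has a two-dimensional Noetherian overring.
\item[\rm(iv)] $A$ has at least $2^{\aleph_0}$ Kronecker function rings.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $Y\neq Z(A)$ be a closed representation. By Theorem \ref{main}, there is a prime divisor $E\in Z(A)\setminus Y$ of the second kind. Choose $C\in\CC$ containing $E$ and disjoint from $Y$, and a strip $N(B,g)\subseteq C$ along $E$. By Propositions \ref{stable} and \ref{key}(4), $N(B,g)\subseteq Z(A)$. By Lemma \ref{divisors}, $B/gB$ is a one-dimensional finitely generated domain over a field, so it is regular at some maximal ideal $\n/gB$. Then $S:=B_\n$ is a regular spot, and $T(S)\subseteq Z(A)$ gives $A\subseteq S$.

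(ii)$\Rightarrow$(iv). Let $S\supseteq A$ be a regular spot with $\m_S=(x,y)$. Localizing $S[y/x]$ at distinct maximal ideals over $\m_S$, we get spots $S_1,S_2,\dots$ such that the $T(S_i)$ are disjoint nonempty open subsets of $T(S)$. For each set $\Lambda$ of positive integers, let $Y_\Lambda:=Z(A)\setminus\bigcup_{i\in\Lambda}T(S_i)$. These closed sets are distinct, and they contain the essential valuation domains of $S$. So an element of $\bigcap Y_\Lambda$ lies in $S$, hence in each member of $T(S)$, and hence in $A$. Thus every $Y_\Lambda$ represents $A$.

(iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(ii). The integral closure $B$ of the given overring is a two-dimensional Krull domain. By (c), it has a closed representation other than $Z(B)$. Apply (i)$\Rightarrow$(ii) to $B$.
\end{proof}

\begin{cor}
If a nonempty closed set $Y$ contains only finitely many prime divisors of the first kind, then $A:=\bigcap Y$ is vacant and $Z(A)=Y$.
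\end{cor}

\begin{proof}
By Theorem \ref{main}(1), every prime divisor of the first kind containing $A$ lies in $Y$. A spot has infinitely many essential valuation domains, and all but finitely many of them are of the first kind. So no spot contains $A$.
\end{proof}

Recall that a \emph{Pr\"ufer $v$-multiplication domain} (P$v$MD) is a domain whose localizations at prime $t$-ideals are valuation domains. Krull domains and GCD domains are examples. The next result is the analogue of Heinzer's theorem (b) for this class.

\begin{thm}\label{coherent}
For an integrally closed overring $A$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is coherent.
\item[\rm(ii)] $A$ is a P$v$MD.
\item[\rm(iii)] Every member of $\Gamma(A)$ is a localization of $A$.
\end{enumerate}
When they hold, each localization $A_P$ is a valuation domain or is Noetherian.
\end{thm}

\begin{proof}
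(i)$\Rightarrow$(ii) holds for every integrally closed domain \cite{Zaf}.

(ii)$\Rightarrow$(iii). A nonzero prime $P$ is a $t$-ideal when $I\subseteq P$ implies $I_v\subseteq P$ for all nonzero finitely generated $I$. So the prime $t$-ideals, together with $(0)$, form a closed set in the constructible topology of $\Spec(A)$. Its inverse image $Y$ in $Z(A)$ is closed in $Z^\cons$, consists of localizations of $A$, and represents $A$. Then $\Gamma(A)\subseteq Y^\uparrow$, and the members of $Y^\uparrow$ are localizations of $A$.

(iii)$\Rightarrow$(i). Let $I=(a_1,\dots,a_n)$ be a nonzero ideal of $A$. For each $V\in\Gamma(A)$ there are $s\in A\setminus M_V$ and an index $i$ with $sI\subseteq a_iA$. By compactness, there are nonzero $s_1,\dots,s_r\in A$, with $s_jI\subseteq a_{i(j)}A$, such that
\[
C:=\{V\in Z\mid s_1,\dots,s_r\in M_V\}\in\CC
\]
is disjoint from $\Gamma(A)$. By Theorem \ref{shilov} and Proposition \ref{stable}, there is a Krull overring $B\subseteq A$, containing all the elements $a_l$, $s_j$ and $s_ja_l/a_{i(j)}$, with $C\cap Z(B)\subseteq Z(A)$. Set $I_0:=(a_1,\dots,a_n)B$.

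Let $P\in\Spec(A)$ and $Q:=P\cap B$. If some $s_j\notin Q$, then $I_0B_Q$ is principal. Otherwise $T(B_Q)\subseteq C\cap Z(B)\subseteq Z(A)$, so $A\subseteq B_Q$ and $A_P=B_Q$. In both cases, the map $I_0\otimes_BA\to I$ is an isomorphism at $P$. Hence it is an isomorphism. Since $B$ is Noetherian, $I$ is finitely presented.

Finally, if $A_P$ is not a valuation domain, take $I$ with $IA_P$ not principal. Then the second case occurs, and $A_P=B_Q$ is Noetherian.
\end{proof}

For Pr\"ufer domains, Spirito \cite{Sp} showed that the spectrum of the complete integral closure is determined by the topology of the spectrum. In our setting there is an explicit formula, without the Pr\"ufer hypothesis.

\begin{thm}\label{cic}
Let $A$ be an integrally closed overring, with complete integral closure $A^*$. Let $J$ be the set of the isolated points of $Z(A)^\cons$ which have rank two. Then $Z(A^*)=Z(A)\setminus J$. In particular, $A$ is completely integrally closed if and only if $J=\emptyset$.
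\end{thm}

\begin{proof}
We first show that $f\in A^*$ if and only if $\Pol(f)\cap Z(A)$ is a finite set of valuation domains of rank two.

Let $f\in A^*$, and choose $0\neq a\in D$ with $af^n\in A$ for all $n$. Let $V\in\Pol(f)\cap Z(A)$. Valuation domains of rank one are completely integrally closed. Hence $V$ has rank two, its rank one overring $E$ contains $f$, and, applying the same remark to $V/M_E$, we have $a\in M_E$. Either $E$ is of the first kind, or its center $\m$ has height two and the residue of $f$ is transcendental over $D/\m$. In both cases $E$ is essential for the integral closure of $D[f]$. As $a\in M_E$, there are finitely many possibilities for $E$. For each of them, $E^\downarrow\cap\Pol(f)$ is finite. Indeed, either the image of $D$ in $E/M_E$ is a one-dimensional Noetherian domain with quotient field $E/M_E$, or $E/M_E$ is a function field in one variable over $D/\m$.

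Conversely, suppose that $\Pol(f)\cap Z(A)=\{V_1,\dots,V_r\}$, with each $V_i$ of rank two. The rank one overring $E_i$ of $V_i$ contains $f$. Choose a nonzero $a\in D$ lying in every $M_{E_i}$. Then $af^n\in M_{E_i}\subseteq V_i$ for all $i$ and $n$, and so $af^n\in A$.

A constructible subset of $Z(A)$ is finite if and only if it consists of isolated points of $Z(A)^\cons$. Therefore $A^*=\bigcap Y$, where $Y:=Z(A)\setminus J$. The set $Y$ is closed, since the members of $J$ are minimal in $Z$. The set $Z(A^*)\setminus Y$ lies in $J$, so it contains no prime divisor. By Theorem \ref{main}, $H(Y)=\emptyset$ and $Z(A^*)=Y$.
\end{proof}

We conclude by showing that dimension two is the exact limit for Theorem \ref{shilov}. The construction follows \cite[Example 4.4]{FFL}; see also \cite{O1}.

\begin{prop}
Every Noetherian domain of dimension at least three has an integrally closed overring with no largest Kronecker function ring.
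\end{prop}

\begin{proof}
After localizing and taking the integral closure, we have a Krull overring $D'$ of finite dimension at least three. Choose a nonmaximal prime $P$ of $D'$ of height two, and set $B:=D'_P$. Let $V\neq\kappa(P)$ be a valuation overring of $D'/P$, and let $A\subsetneq B$ be the inverse image of $V$ in $B$.

Since $B=\bigcap T(B)$ is not a valuation domain, $T(B)$ has two incomparable members $U_1$ and $U_2$. Let $W_i\subseteq U_i$ be the inverse image of an extension of $V$ to the residue field of $U_i$. Then $B\cap W_i=A$. Let $\Sigma$ be the set of essential valuation domains of $B$. By (c), $Y_i:=\Sigma\cup\{W_i\}^\uparrow$ is a closed representation of $A$.

A common overring of $W_1$ and $W_2$ is comparable with $U_1$. It is not contained in $U_1$, for otherwise $U_1$ and $U_2$ would both contain $W_2$ and would be comparable. So it contains $U_1$, and hence $B$. Thus $Y_1\cap Y_2\subseteq Z(B)$ contains no representation of $A$, and $A$ has no smallest closed representation.
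\end{proof}

\end{document}
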